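\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}

\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\mathrm D}
\newcommand{\tD}{\tilde{\mathrm D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf
Short derivation of point-symmetry pseudogroup\\ of Boiti--Leon--Pempinelli system
\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We give a short proof of the theorem of Maltseva and Popovych
that describes all point symmetries of the (1+2)-dimensional Boiti--Leon--Pempinelli system.
On solutions of this system, the derivatives $v_{xx}$ and $u_{xxy}$ reduce to expressions of lower order,
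and this forces every point symmetry to be triangular.
One identity for the operator $\p_t-\p_x^2-2u\p_x$ then gives the form of the symmetries
and also verifies that all transformations of this form are symmetries.
The maximal Lie invariance algebra, from which the original proof starts, is obtained as a corollary.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The extension of the inverse scattering transform to three independent variables
produced several basic integrable models,
among them the Kadomtsev--Petviashvili and Davey--Stewartson equations.
Boiti, Leon and Pempinelli~\cite{boit1987} added to these a generalization of the sinh-Gordon equation,
which is now usually written as
\begin{equation}\label{eq:BLP}
\begin{split}
&u_{ty}=(u^2-u_x)_{xy}+2v_{xxx},\\
&v_t=v_{xx}+2uv_x.
\end{split}
\end{equation}
In terms of $w=v_x$, it takes its original form
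\begin{equation}\label{eq:BLPw}
\begin{split}
&u_{ty}=(u^2-u_x)_{xy}+2w_{xx},\\
&w_t=w_{xx}+2(uw)_x.
\end{split}
\end{equation}
The Lie symmetries of a third form of this model were studied by Paquin and Winternitz~\cite{paqu1990}.

The entire point-symmetry pseudogroup~$G$ of the system~\eqref{eq:BLP}, with its discrete elements,
was found by Maltseva and Popovych~\cite[Theorem~2]{malt2024}.
They used a megaideal-based version of Hydon's algebraic method~\cite{hydo2000}.
Their proof takes as known the infinite-dimensional maximal Lie invariance algebra~$\mathfrak g$ of~\eqref{eq:BLP},
whose computation requires solving a separate system of determining equations.
It then finds the radical of~$\mathfrak g$, analyzes the pushforwards of nine vector fields,
and obtains the remaining constraints by substitution into~\eqref{eq:BLP}.

One can also work from the definition of a symmetry alone.
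This is the direct method, see Kingston and Sophocleous~\cite{king1998}.
Chapovskyi and Koval~\cite{chap2026} recently applied it to the Kadomtsev--Petviashvili equation,
starting with the derivatives of highest order.
The work closest to ours is that of Singh~\cite[Theorem~3.1]{sing2026},
who used the direct method to find all point transformations within a variable-coefficient class
containing the system~\eqref{eq:BLPw}.
His result does not cover~\eqref{eq:BLP},
since a point transformation of $(t,x,y,u,v)$ need not induce a point transformation of $(t,x,y,u,v_x)$.
However, both parts of our first step have counterparts in his proof,
namely a comparison of the second-order terms of the second equation
and an inspection of the coefficients of $u_{txx}$ and~$u_{xxx}$.

In the present paper, we prove the theorem of Maltseva and Popovych by a short version of the direct method.
Two choices remove most of the computation.
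First, we solve the system for $u_{xxy}$ and~$v_{xx}$ rather than for the derivatives involving~$t$.
The triangular form of symmetries then follows from counting orders.
Second, instead of transforming the two equations, we transform one parabolic operator, which occurs in both of them.
The rule for doing so is the usual one for linear parabolic equations, cf.~\cite[Section~2]{popo2008}.
In comparison with the computation in~\cite{sing2026},
there is no table of eliminated mixed derivatives,
no formula for the inverse of the chain rule in general form
and no separate verification of sufficiency.

The proof is given in Section~\ref{sec:Pseudogroup}.
The only result that it quotes is the Cauchy--Kovalevskaya theorem,
which serves, as usual~\cite[Section~2.6]{olve1993}, to justify splitting with respect to derivatives.
In Section~\ref{sec:Conclusion}, we comment on the scope of the argument.

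\section{Point-symmetry pseudogroup}\label{sec:Pseudogroup}

All considerations are local, and all functions are smooth.
Let $\D_t$, $\D_x$ and~$\D_y$ be the total derivative operators, and set
\[
L:=\D_t-\D_x^2-2u\D_x,\qquad E:=\D_y(Lu+2u_{xx})-2v_{xxx}.
\]
The system~\eqref{eq:BLP} reads $E=0$, $Lv=0$.
Lowering the order of~$v_{xxx}$ by means of the second equation, we obtain the equivalent system
\begin{equation}\label{eq:Solved}
\begin{split}
&u_{xxy}=(u^2)_{xy}-u_{ty}+2v_{tx}-4u_xv_x-4u(v_t-2uv_x),\\
&v_{xx}=v_t-2uv_x.
\end{split}
\end{equation}
We write $O_n$ for any expression that coincides on solutions with a function of the $n$-jet,
i.e., of $(t,x,y,u,v)$ and the derivatives of $u$ and~$v$ up to order~$n$.
Thus,
\begin{equation}\label{eq:Orders}
u_{xxy}=O_2,\qquad v_{xx}=O_1.
\end{equation}

\begin{lemma}\label{lem:Free}
At any point $(t,x,y)$, one can arbitrarily prescribe, for a local solution of~\eqref{eq:BLP},
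the values of $u$ and of its derivatives up to order three except~$u_{xxy}$,
together with the values of $v$ and of its derivatives up to order two except~$v_{xx}$.
\end{lemma}

\begin{proof}
The Cauchy--Kovalevskaya theorem~\cite[\S\,2]{petr1954} concerns systems $\p_r^{n_\mu}w^\mu=F^\mu$
whose right-hand sides are analytic and involve only derivatives of each~$w^\nu$
of total order at most~$n_\nu$ and of order less than~$n_\nu$ in~$r$.
Such a system has a local analytic solution for any analytic values of $\p_r^mw^\mu$, $m<n_\mu$,
on a plane $r=\mathrm{const}$.

In the coordinates $(t,s,r)=(t,x,x+y)$, we have $\p_x=\p_s+\p_r$ and $\p_y=\p_r$.
Hence the system~\eqref{eq:Solved}, solved for $u_{rrr}$ and~$v_{rr}$, is of this kind.
Choose a pair of polynomials that has the prescribed derivatives and satisfies~\eqref{eq:Solved} at the given point,
and take its Cauchy data on the plane $r=\mathrm{const}$ through this point.
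At the point, the resulting solution and the polynomials have the same derivatives of the orders in question:
for $u_{rrr}$ and~$v_{rr}$ this follows from~\eqref{eq:Solved}, and for the others from the data.
\end{proof}

Consider a point transformation, i.e., a local diffeomorphism
\[
\Phi\colon\ (\tilde t,\tilde x,\tilde y,\tilde u,\tilde v)=(T,X,Y,U,V),
\]
whose components are functions of $(t,x,y,u,v)$.
We put $(Z^t,Z^x,Z^y):=(T,X,Y)$.
The indices $i$, $j$, $k$ and~$l$ run through $\{t,x,y\}$, with summation over repeated indices.
The operators $\tD_k$ and~$\tilde L$, the expression~$\tilde E$
and the subscripts of $\tilde u$ and~$\tilde v$ refer to the new variables.
The chain rule is
\begin{equation}\label{eq:Chain}
\D_i=(\D_iZ^k)\,\tD_k.
\end{equation}
We consider only 1-jets with $\det(\D_iZ^k)\ne0$.
They correspond to the 3-planes that are graphs in both the old and the new variables,
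and so, over each point, they form a nonempty open set in either system of jet coordinates.
The transformation~$\Phi$ is a \emph{point symmetry} of~\eqref{eq:BLP} if,
near such jets, it establishes a correspondence between the solutions in the old variables and those in the new ones.
For a point symmetry, the relations~\eqref{eq:Orders} and Lemma~\ref{lem:Free} can be used in either set of variables.
The symbol~$O_n$ has the same meaning in both, since $\Phi$ acts invertibly on $n$-jets.

\begin{theorem}[Maltseva and Popovych]\label{thm:Main}
A point transformation belongs to the point-symmetry pseudogroup~$G$ of the system~\eqref{eq:BLP}
if and only if it has the form
\begin{equation}\label{eq:G}
\begin{split}
&\tilde t=T(t),\quad \tilde x=\ve T_t^{1/2}x+X^0(t),\quad \tilde y=Y(y),\\
&\tilde u=\frac{\ve u}{T_t^{1/2}}-\frac{\ve T_{tt}}{4T_t^{3/2}}x-\frac{X^0_t}{2T_t},\quad
 \tilde v=\frac v{Y_y}+V^0(y)
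\end{split}
\end{equation}
with $\ve=\pm1$ and smooth functions $T$, $X^0$, $Y$ and~$V^0$ such that $T_t>0$ and $Y_y\ne0$.
\end{theorem}

\begin{proof}
\emph{Step 1. Triangular form.}
Let $\Phi$ be a point symmetry.
Differentiating the equality $\tilde v=V$ twice according to~\eqref{eq:Chain} gives
$\D_i\D_jV-\tilde v_k\D_i\D_jZ^k=\tilde v_{kl}(\D_iZ^k)(\D_jZ^l)$, that is,
\begin{equation}\label{eq:Hessian}
Au_{ij}+Bv_{ij}+O_1=\tilde v_{kl}(\D_iZ^k)(\D_jZ^l),\qquad
A:=V_u-\tilde v_kZ^k_u,\quad B:=V_v-\tilde v_kZ^k_v.
\end{equation}
Fix the 1-jet.
If $A\ne0$, then by varying the derivatives~$u_{ij}$ (Lemma~\ref{lem:Free})
we obtain every symmetric matrix on the left, and hence every symmetric matrix~$(\tilde v_{kl})$.
This contradicts $\tilde v_{xx}=O_1$, and so $A=0$.
For $i=j=x$, the left-hand side of~\eqref{eq:Hessian} is now~$O_1$.
On the right we can vary $\tilde v_{tt}$ and~$\tilde v_{yy}$,
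whose coefficients are $(\D_xT)^2$ and~$(\D_xY)^2$.
Therefore, $\D_xT=\D_xY=0$.
Splitting these two equations with respect to~$v_x$, after splitting $A=0$ with respect to~$\tilde v_k$, we get
\[
T_u=X_u=Y_u=V_u=0,\qquad T_x=T_v=Y_x=Y_v=0.
\]

It follows that
\begin{equation}\label{eq:Dx}
\D_x=a\tD_x,\qquad \D_x^2=a^2\tD_x^2+(\D_x^2X)\tD_x,\qquad a:=\D_xX\ne0.
\end{equation}
Apply the second of these identities to $\tilde u=U$.
Since $X_u=0$ and $v_{xx}=O_1$, the result is $U_uu_{xx}=a^2\tilde u_{xx}+O_1$.
We act on it by $\D_y=(\D_yZ^k)\tD_k$.
As both $u_{xxy}$ and $\tilde u_{xxy}$ are~$O_2$, this gives
\[
a^2\big(\tilde u_{txx}\D_yT+\tilde u_{xxx}\D_yX\big)=O_2.
\]
The derivatives $\tilde u_{txx}$ and~$\tilde u_{xxx}$ can be varied with the 2-jet fixed.
Hence $\D_yT=\D_yX=0$, i.e., $T_y=X_y=X_v=0$. We have shown that
\begin{equation}\label{eq:Triangular}
T=T(t),\quad X=X(t,x),\quad Y=Y(t,y),\quad V=V(t,x,y,v).
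\end{equation}
In particular, $a=X_x$, and the Jacobian of~$\Phi$ is $T_tX_xY_yU_uV_v\ne0$.

\medskip\noindent\emph{Step 2. The second equation.}
For any point transformation satisfying~\eqref{eq:Triangular},
we have $\D_t=T_t\tD_t+X_t\tD_x+Y_t\tD_y$. Together with~\eqref{eq:Dx}, this yields the operator identity
\begin{equation}\label{eq:Key}
L-a^2\tilde L=(T_t-a^2)\tD_t+Y_t\tD_y+\kappa\tD_x,\qquad
\kappa:=X_t-X_{xx}-2au+2a^2U.
\end{equation}
Apply it to $\tilde v=V$.
On solutions $Lv=\tilde L\tilde v=0$, and thus
\[
V_t-V_{xx}-2uV_x-2V_{xv}v_x-V_{vv}v_x^2=(T_t-a^2)\tilde v_t+Y_t\tilde v_y+\kappa\tilde v_x,
\qquad \tilde v_x=\frac{V_x+V_vv_x}a.
\]
Since $V_v\ne0$, the quantities $\tilde v_t$, $\tilde v_y$ and~$v_x$ can be varied independently at a fixed point.
Comparing coefficients, we obtain
\[
T_t=a^2,\quad Y_t=0,\quad V_{vv}=0,\quad \kappa V_v=-2aV_{xv},\quad V_t-V_{xx}-2uV_x=\frac\kappa aV_x.
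\]
By the fourth equation, $\kappa$ does not depend on~$u$.
The coefficient of~$u$ in the fifth equation then gives $V_x=0$, whence $\kappa=0$ and $V_t=0$.
Therefore, $T_t>0$, $a=\ve T_t^{1/2}$ with $\ve=\pm1$, and
\begin{equation}\label{eq:Almost}
T=T(t),\quad X=ax+X^0(t),\quad Y=Y(y),\quad U=\frac ua-\frac{X_t}{2a^2},\quad V=V^1(y)v+V^0(y).
\end{equation}

\noindent\emph{Step 3. The first equation and the converse.}
Now let $\Phi$ be any point transformation of the form~\eqref{eq:Almost} with $a=\ve T_t^{1/2}$.
The right-hand side of~\eqref{eq:Key} vanishes, and so
\[
\tilde L=a^{-2}L,\qquad \tD_x=a^{-1}\D_x,\qquad \tD_y=Y_y^{-1}\D_y.
\]
When $L$ is applied to~$U$, the term $-a_tu/a^2$ coming from~$u/a$
cancels the term $2u\D_x\big(X_t/(2a^2)\big)$, which leaves $LU=a^{-1}Lu-\big(X_t/(2a^2)\big)_t$.
Thus, $\tilde L\tilde u+2\tilde u_{xx}$ differs from $a^{-3}(Lu+2u_{xx})$ by a function of~$(t,x)$,
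which is annihilated by~$\D_y$.
Since also $\tilde v_{xxx}=a^{-3}V^1v_{xxx}$, we have, identically,
\begin{equation}\label{eq:Multipliers}
\tilde E=\frac{E+2(1-V^1Y_y)v_{xxx}}{a^3Y_y},\qquad \tilde L\tilde v=\frac{V^1}{a^2}Lv.
\end{equation}
On solutions $v_{xxx}=v_{tx}+O_1$, and so by Lemma~\ref{lem:Free}
a solution with $v_{xxx}\ne0$ passes through every point $(t,x,y,u,v)$.
Hence \eqref{eq:Multipliers} shows that $\Phi$ is a symmetry if and only if $V^1=1/Y_y$.
With this value of~$V^1$, the form~\eqref{eq:Almost} is exactly~\eqref{eq:G}.
\end{proof}

\begin{corollary}\label{cor:Algebra}
The maximal Lie invariance algebra~$\mathfrak g$ of the system~\eqref{eq:BLP} consists of the vector fields
\[
f\p_t+\big(\tfrac12f_tx+g\big)\p_x+\alpha\p_y
-\big(\tfrac12f_tu+\tfrac14f_{tt}x+\tfrac12g_t\big)\p_u+(\beta-\alpha_yv)\p_v
\]
with smooth functions $f=f(t)$, $g=g(t)$, $\alpha=\alpha(y)$ and $\beta=\beta(y)$.
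\end{corollary}

\begin{proof}
Differentiating a one-parameter subgroup of~$G$ at the identity, we get such a vector field,
where $f$, $g$, $\alpha$ and~$\beta$ are the derivatives of $T$, $X^0$, $Y$ and~$V^0$ with respect to the group parameter.
Conversely, each of these vector fields is tangent at $\delta=0$ to the curve in~$G$
given by $\ve=1$ and $(T,X^0,Y,V^0)=(t+\delta f,\,\delta g,\,y+\delta\alpha,\,\delta\beta)$.
The derivative of~\eqref{eq:Multipliers} with respect to~$\delta$ at $\delta=0$
is the infinitesimal invariance criterion for this vector field.
\end{proof}

\begin{remark}\label{rem:Class}
Step~1 uses only the relations~\eqref{eq:Orders} and Lemma~\ref{lem:Free},
and the proof of the lemma uses only the shape of~\eqref{eq:Solved}.
Hence the form~\eqref{eq:Triangular} holds for every point transformation between two systems
$u_{xxy}=F$, $v_{xx}=H$, where $F$ is an analytic function of the 2-jet and $H$ is an analytic function of the 1-jet.
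The system~\eqref{eq:BLPw}, with $w$ in place of~$v$, is of this shape as well.
\end{remark}

\section{Conclusion}\label{sec:Conclusion}

We have derived the pseudogroup~$G$ from the two order relations~\eqref{eq:Orders}
and the operator identity~\eqref{eq:Key}, without any prior knowledge of Lie symmetries.
This reverses the order of~\cite{malt2024}: the algebra~$\mathfrak g$ is read off from~$G$.

The brevity of the proof depends on the fact that each equation of~\eqref{eq:Solved}
has a single term of highest order, and that the two terms contain different unknown functions.
We do not claim that the same approach is preferable to the algebraic method for systems without this property.
Nor does it address the further results of~\cite[Section~2]{malt2024}
on the point transformations that preserve the algebra~$\mathfrak g$ without preserving the system.

\end{document}
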